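# Wilson loops in critical percolation: the Coulomb term, a corner logarithm, and a polynomial-time algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Ziff suggested that, in critical bond percolation on the cubic lattice, the probability that no cluster links a square loop decays as a pure exponential of the perimeter. Starting from recent arm estimates of Guo, Li and Zeng, we prove that for an $R\times T$ rectangle with $R\le T$ this probability is $G(R)e^{-P(R+T)+\Theta(T/R)}$ up to constant factors, where $G(2R)$ is comparable to $G(R)$. The static potential has an attractive term of exact order $1/R$. For loops with sharp corners we prove that a logarithmic correction is present. We also turn Ziff's linking test into an algorithm that estimates these exponentially small probabilities to any relative accuracy in polynomial time, for all $p\le p_c$.

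## I. Introduction

In 2005, Ziff [1] gave a burning algorithm that decides whether a percolation configuration contains an open circuit linked with a given loop of the dual lattice. The question came from Gliozzi, Lottini, Panero and Rago [2], who interpret the probability $W$ of having no such circuit as the Wilson loop of a gauge theory. For an $R\times T$ rectangle and $p>p_c$, their data follow the form

$$
W(R,T)=C\,e^{-P(R+T)-\sigma RT}\,R^{1/4}\sqrt{\eta(i)/\eta(iT/R)}, \tag{1}
$$

where $\eta$ is the Dedekind function. For $T\ge R$ the last factor is comparable to $e^{\pi T/(24R)}$. Ziff simulated squares at $p_c$ and found $W(R,R)\approx1.28\,e^{-0.0765R}$. The deviations were small enough that he considered a logarithmic term in $\log W$ unlikely.

Rigorously, Aizenman, Chayes, Chayes, Fröhlich and Russo [3] proved a perimeter law below $p_c$ and, in combination with [4], an area law above it. Duncan and Schweinhart [5] extended this work to higher dimensions and to random-cluster models. These results do not cover $p_c$. There, field theory predicts a $1/R$ potential [6] and logarithms from the corners of the loop [7]. Recently Feng [8] proved polynomial decay of the critical one-arm probability, and Guo, Li and Zeng [9] proved quasi-multiplicativity in three dimensions. The estimates of [9] quickly give $W\ge e^{-C(R+T)}$, as noted in Sec. II. Our concern is the finer structure of $W$ and its computation.

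We consider bond percolation on $\mathbb Z^3$. The *level bond* at $(x,y)$ joins $(x,y,0)$ to $(x,y,1)$. For $\Sigma\subset\mathbb Z^2$, the linking number of a closed walk is the number of its upward passages through level bonds at sites of $\Sigma$, minus the number of its downward passages. A circuit *links* $\Sigma$ if this number is nonzero. Let $W(\Sigma)$ be the probability that no open circuit links $\Sigma$, and write $W(R,T)$ when $\Sigma=[1,T]\times[1,R]$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

Our main result is the critical counterpart of Eq. (1).

**Theorem 1.** *Let $p=p_c$. There is $P\in(0,\infty)$ such that, with $G(R)=W(R,R)e^{2PR}$,*

$$
c\,e^{cT/R}\le\frac{W(R,T)}{G(R)\,e^{-P(R+T)}}\le C\,e^{CT/R}\qquad(1\le R\le T),
$$

*and $c\le G(R')/G(R)\le C$ whenever $R\le R'\le2R$. In particular $|\log G(R)|\le C\log 2R$. The potential $V(R)=-\lim_{T\to\infty}T^{-1}\log W(R,T)$ exists, and*

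$$
c/R\le P-V(R)\le C/R\qquad(R\ge1).
$$

The next result shows that logarithmic corrections do occur. Consider the rhombus

$$
\Diamond_{k,n}=\{(x,y):1\le x\le2kn,\ \ k|y|\le\min(x,\,2kn+1-x)\},
$$

whose two sharp corners have angle about $2/k$.

**Theorem 2.** *Let $p=p_c$. For every sufficiently large integer $k$ there is a constant $P_k$ such that*

$$
n^{ck}\le W(\Diamond_{k,n})\,e^{P_kn}\le n^{Ck}\qquad(n\ge k).
$$

Direct sampling, as in [1], needs about $1/W$ configurations, which is exponential in the perimeter. This cost can be avoided.

**Theorem 3.** *There is a randomized algorithm, using coins of bias $p$, with the following property. For all $p\le p_c$, all $R,T$ and all $\varepsilon\in(0,1)$, it runs in time $((R+T)/\varepsilon)^C$, and with probability at least $3/4$ it returns $W(R,T)$ within relative error $\varepsilon$.*

Besides the Harris and BK inequalities [10], we use two results. Distances are in the supremum norm, $B(v,s)$ is the box of radius $s$ about $v$, and $B(s)=B(0,s)$. Let $\pi(n)$ be the critical probability that $0\leftrightarrow\partial B(n)$.

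First, by [9, Theorem 1.1], there are $0<\kappa\le a<1$ and an integer $K_0$ such that, at $p_c$, for $1\le r\le r'$ and $v\neq0$,

$$
\mathbb P(B(r)\leftrightarrow\partial B(r'))\le C(r/r')^{\kappa},\qquad \pi(r')\ge c\,(r/r')^a\,\pi(r), \tag{2}
$$

$$
\mathbb P\big(0\leftrightarrow v\text{ in }B(K_0|v|)\big)\ge c\,\pi(|v|)^2. \tag{3}
$$

The proof in [9] uses an annulus estimate from a companion paper, listed there as in preparation. We take (2) and (3) as stated in [9], and all three of our theorems rely on that result.

Second, [8, Theorem 2] applies to any finite graph with independent bonds of arbitrary probabilities. For a vertex $o$ and sets $A\not\ni o$ and $Y$, it states that

$$
\mathbb P(o\not\leftrightarrow Y\mid o\leftrightarrow A)\le\max_\alpha\mathbb P(\alpha\not\leftrightarrow Y)^{1/3},
$$

where $\alpha$ ranges over deterministic self-avoiding paths from $o$ stopped at $A$. Contracting a set $X$ disjoint from $A$ to one vertex, and using $1-(1-q)^{1/3}\ge q/3$, gives

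$$
\mathbb P(X\leftrightarrow Y)\ge\tfrac13\,\mathbb P(X\leftrightarrow A)\min_{\alpha:X\to A}\mathbb P(\alpha\leftrightarrow Y). \tag{4}
$$

## II. Algorithm

In this section $p\le p_c$.

### A. The cost of forbidding circuits

For a family $\mathcal F$ of circuits, let $Z(\mathcal F)$ be the probability that no member is open, and put $f(\mathcal F)=-\log Z(\mathcal F)$. The function $f$ is increasing. It is subadditive by Harris's inequality, and additive on families that share no bonds.

**Lemma 1.** *Let $S\subset\mathbb Z^3$ and $d:S\to[1,\infty)$. For $s=1,2,4,\dots$, suppose that $\{v\in S:s\le d(v)<2s\}$ is covered by $\mathcal N_s$ cubes of side $s$. Then, with probability at least $\exp(-C\sum_s\mathcal N_s)$, no $v\in S$ is connected to distance $d(v)$ from itself.*

*Proof.* By (2), fix an integer $b$ such that $\mathbb P(B(m)\leftrightarrow\partial B(bm))\le1/2$ for all $m\ge1$. If $s\ge b+1$, a cube of side $s$ is covered by a bounded number of boxes $B(u,m)$ with $m=\lfloor s/(b+1)\rfloor$. If none of these is connected to the corresponding $\partial B(u,bm)$, then no vertex of the cube is connected to distance $s$. If $s\le b$, close all bonds touching the cube. All these events are decreasing, so Harris's inequality completes the proof. ∎

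Consequently, $f(\mathcal F)\le C\sum_s\mathcal N_s$ if every member of $\mathcal F$ passes through some $v\in S$ and reaches distance $d(v)$ from it.

Let $\partial\Sigma$ consist of the points $(x,y,0)$ for which $(x,y)$ is an endpoint of an edge of $\mathbb Z^2$ between $\Sigma$ and its complement. Put $\rho(v)=\max(1,\operatorname{dist}(v,\partial\Sigma))$. A closed walk has net passage zero through the set of all level bonds. A linking circuit therefore uses level bonds both inside and outside $\Sigma$. Hence *a linking circuit through $v$ reaches distance at least $\rho(v)$ from $v$.*

Let $\mathcal F^r(\Sigma)$ be the family of linking circuits of diameter at most $r$. We record two applications of Lemma 1.

*Large circuits.* Let $\Sigma$ be a rectangle or a rhombus of diameter at most $D$, and let $1\le r\le D$. Take $S=\Sigma\times\{0\}$ and $d=\max(\rho,r/2)$. Then $\mathcal N_s\le CD/s$, and only $r/4<s\le D$ contributes. Thus

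$$
0\le-\log W(\Sigma)-f(\mathcal F^r(\Sigma))\le CD/r. \tag{5}
$$

Taking $d=\rho$ instead gives $-\log W(\Sigma)\le CD$.

*Circuits meeting a transversal plane.* Suppose that one of the following holds:

- $\Sigma$ is a rectangle and $\Pi=\{x+y=t\}$;
- $\partial\Sigma$ lies within distance $2$ of at most four lines in $\{z=0\}$ with $|dy/dx|\le1$, and $\Pi=\{x=t\}$.

Then $\{v\in\Pi:\rho(v)<2s\}$ lies within distance $Cs$ of at most four points. Taking $S=\{v\in\Pi:\rho(v)\le r\}$ and $d=\rho$, we have $\mathcal N_s\le C$, and so

$$
f(\text{members of }\mathcal F^r(\Sigma)\text{ that meet }\Pi)\le C\log2r. \tag{6}
$$

### B. Burning with a population

Ziff's test [1] explores each cluster and gives its sites integer labels, which change by $\pm1$ across the level bonds of $\Sigma$. A linking circuit exists exactly when two labels conflict. The test takes time linear in the volume.

We combine it with a population scheme of the "go with the winners" type [11,12]. The variance calculation below is a simple version of that in [13]. The ingredient specific to percolation is (7), which requires sweeping the lattice diagonally, so that the sweeping plane never contains a side of the loop.

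Assume $R\le T$, and take $L=\lceil C_1T\varepsilon^{-1/\kappa}\rceil$. Put $\ell=4L+1$ and

$$
\Lambda_t=\{(x,y,z)\in B(L):x+y\le t-2L-1\},\qquad0\le t\le\ell .
$$

Start with $N$ empty configurations, all counted as survivors. For $t=1,\dots,\ell$, do the following.

1. Create $N$ configurations independently. For each, copy a uniformly chosen survivor of step $t-1$ and sample the bonds of $\Lambda_t$ that are not in $\Lambda_{t-1}$.
2. Run the burning test on each. The configurations with no linking circuit survive. Let $S_t$ be their number.

Put $\widehat Z_t=\prod_{s\le t}(S_s/N)$, with all later values zero if the population dies out. The output is $\widehat Z_\ell$.

*Proof of Theorem 3.* Let $Z_t$ be the probability that $\Lambda_t$ contains no open linking circuit. Let $Z_{t,u}$ be the same probability for the subgraph induced by $\Lambda_u\setminus\Lambda_t$.

A linking circuit that leaves $B(L)$ joins $B(T)$ to $\partial B(L)$. By (2) and Harris's inequality, a large $C_1$ gives $W\le Z_\ell\le(1+\varepsilon/3)W$.

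For $1\le t\le u$, a circuit in $\Lambda_u$ lies in $\Lambda_{t-1}$, lies in $\Lambda_u\setminus\Lambda_t$, or meets the plane section $\Lambda_t\setminus\Lambda_{t-1}$. By (6),

$$
Z_{t-1}\,Z_{t,u}\le\Gamma Z_u,\qquad\Gamma=L^C. \tag{7}
$$

Fix $u$. Let $h_t(\xi)$ be the probability that $\Lambda_u$ has no open linking circuit, given the configuration $\xi$ in $\Lambda_t$. Then $h_t\le Z_{t,u}$, and $h_t$ vanishes on configurations that do not survive. Write $\xi_t^1,\dots,\xi_t^N$ for the configurations created at step $t$, and set

$$
M_0=Z_u,\qquad M_t=\widehat Z_{t-1}\,\frac1N\sum_ih_t(\xi^i_t).
$$

Given the past, the $\xi^i_t$ are independent, and $h_t(\xi^i_t)$ has mean $S_{t-1}^{-1}\sum_jh_{t-1}(\xi^j_{t-1})$. Thus $M_t$ is a martingale, with $M_u=\widehat Z_u$. Since $h_t^2\le Z_{t,u}h_t$,

$$
\operatorname{Var}(M_t\mid\text{past})\le N^{-1}Z_{t,u}\,\widehat Z_{t-1}M_{t-1}.
$$

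Let $\theta=\max_{u\le\ell}\mathbb E\widehat Z_u^2/Z_u^2$. We have $\mathbb EM_{t-1}^2\le\mathbb EM_u^2\le\theta Z_u^2$. Cauchy–Schwarz and (7) now give

$$
\operatorname{Var}\widehat Z_u\le\sum_{t=1}^u\frac{Z_{t,u}}N\,\theta Z_{t-1}Z_u\le\frac{\ell\,\Gamma\theta}{N}\,Z_u^2 .
$$

Hence $\theta\le1+\ell\Gamma\theta/N$. For $N=\lceil72\,\ell\Gamma/\varepsilon^2\rceil$ this yields $\theta\le2$ and $\operatorname{Var}\widehat Z_\ell\le\varepsilon^2Z_\ell^2/36$.

By Chebyshev's inequality, $|\widehat Z_\ell/Z_\ell-1|\le\varepsilon/3$ with probability at least $3/4$. In that case $|\widehat Z_\ell/W-1|\le\varepsilon$. The algorithm uses $O(N\ell L^3)$ operations. ∎

## III. Linking to straight lines at criticality

From now on $p=p_c$.

### A. Perimeter coefficients

Let $\Sigma$ be the half-plane $H=\{y\ge1\}$, the strip $I_R=\{1\le y\le R\}$, or the slanted half-plane $H_k=\{ky>x\}$. Write $\mathcal F^r(\Sigma;L)$ for the finite family of members of $\mathcal F^r(\Sigma)$ that lie in the slab $1\le x\le L$, and put $f_r(L)=f(\mathcal F^r(\Sigma;L))$. For $H_k$ we take $L$ to be a multiple of $k$.

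Translation invariance, independence and (6) give

$$
0\le f_r(L_1+L_2)-f_r(L_1)-f_r(L_2)\le C\log2r .
$$

So $\mu_r(\Sigma)=\lim_Lf_r(L)/L$ exists, and

$$
\mu_rL-C\log2r\le f_r(L)\le\mu_rL. \tag{8}
$$

For $r\le r'$, apply Lemma 1 to the vertices of the slab with $z=0$ and $\rho\le r'$, taking $d=\max(\rho,r/2)$. Here $\mathcal N_s\le C(L/s+1)$, so

$$
0\le f_{r'}(L)-f_r(L)\le C\big(L/r+\log(2r'/r)\big).
$$

Therefore $\mu(\Sigma)=\lim_r\mu_r(\Sigma)$ is finite, and

$$
0\le\mu(\Sigma)-\mu_r(\Sigma)\le C/r. \tag{9}
$$

The constants do not depend on $R$ or $k$. We define

$$
P=2\mu(H),\qquad V(R)=\mu(I_R),\qquad P_k=4k\,\mu(H_k).
$$

Each plane $x=\text{const}$ contains a unit square linking $H$, so $P>0$. In Sec. IV we check that $V$ is the potential of Theorem 1.

### B. Open rings

The attraction between the two sides of a loop comes from circuits that surround both of them. We must show that such circuits appear at every scale.

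We start with a gluing estimate of the type considered in [14]. Guo, Li and Zeng point out that their bounds imply an estimate of this type. We include a derivation following [9, Sec. 2].

**Lemma 2.** *There is an integer $K$ such that the following hold for all $n\ge1$.*

*(i) Two connected subsets of $B(5n)$, each of diameter at least $n$, are joined in $B(Kn)$ with probability at least $c$.*

*(ii) Let $\mathbb G$ be a finite subgraph of $\mathbb Z^3$ with independent bonds of arbitrary probabilities. Suppose it contains $B(u,Kn)$, with all bonds of this box critical. If $Q=B(u,n)$ and the sets $X,Y$ are disjoint from $B(u,2n)$, then in $\mathbb G$*

$$
\mathbb P(X\leftrightarrow Y)\ge c\,\mathbb P(X\leftrightarrow Q)\,\mathbb P(Y\leftrightarrow Q).
$$

*Proof.* (i) Take $K=5+10K_0$ and consider connections in $B(Kn)$. By (2) and (3), any two points of $B(5n)$ are connected with probability at least $c\pi(n)^2$. Also $\sum_{j\le n}\pi(j)\le Cn\pi(n)$, because $a<1$.

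For vertices $w,w'$ and any set $Y$, put $q_w=\mathbb P(w\leftrightarrow Y)$. Then

$$
\mathbb P(w\leftrightarrow Y,\ w'\leftrightarrow Y)\le(q_w+q_{w'})\,\pi(\lfloor|w-w'|/3\rfloor)+q_wq_{w'} .
$$

The first term bounds the case $w\leftrightarrow w'$ and is the BK estimate [9, (2.2)]. The second bounds the case $w\not\leftrightarrow w'$, also by BK.

A connected set $\alpha$ of diameter at least $n$ contains points $w_0,\dots,w_n$ with $|w_i-w_j|\ge|i-j|$. Put $q=\sum_iq_{w_i}$. The number of these points connected to $Y$ has mean $q$ and second moment at most $Cn\pi(n)q+q^2$. Hence

$$
\mathbb P(\alpha\leftrightarrow Y)\ge\frac q{Cn\pi(n)+q}. \tag{10}
$$

Let $\alpha,\beta$ be the two given sets. When $Y$ is a single point of $B(5n)$, (10) gives $\mathbb P(\alpha\leftrightarrow Y)\ge c\pi(n)$. Now apply (10) to $\beta$ with $Y=\alpha$. Then $q\ge cn\pi(n)$, which proves (i).

(ii) Every path from $X$ or $Y$ to $Q$ contains a subpath in $B(u,2n)$ of diameter at least $n$. For such a subpath $\alpha$, (4) and (i) give $\mathbb P(Y\leftrightarrow\alpha)\ge c\,\mathbb P(Y\leftrightarrow Q)$. A second use of (4) proves (ii). ∎

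Let $u_0,\dots,u_l$ be a self-avoiding nearest-neighbor path in the lattice $4n\mathbb Z^3$. Suppose every box $B(u_j,Kn)$ is contained in $\mathbb G$ and critical, and put $Q_j=B(u_j,n)$. Part (i) gives $\mathbb P(Q_j\leftrightarrow Q_{j+1})\ge c$. Iterating (ii), we obtain

$$
\mathbb P(Q_0\leftrightarrow Q_l)\ge c^l,\qquad
\mathbb P(X\leftrightarrow Y)\ge c^{l+1}\,\mathbb P(X\leftrightarrow Q_0)\,\mathbb P(Y\leftrightarrow Q_l) \tag{11}
$$

for $X,Y$ disjoint from all the boxes $B(u_j,Kn)$.

Define a solid torus around the $x$-axis, and an enlargement of it, by

$$
U(m)=\{|x|\le m,\ 2m\le\max(|y|,|z|)\le4m\},
$$

$$
U^+(m)=\{|x|\le2m,\ m\le\max(|y|,|z|)\le5m\}.
$$

**Lemma 3.** *For every $m\ge1$, with probability at least $c$, the torus $U(m)$ contains an open circuit linking $H$.*

*Proof.* For $m<K+4$ it suffices to open one fixed circuit. Otherwise put $n=\lfloor m/(K+4)\rfloor$ and choose $h\in4n\mathbb Z$ with $|h-3m|\le4n$.

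The square $\{x=0,\ \max(|y|,|z|)=h\}$ provides two paths in $4n\mathbb Z^3$ from $(0,0,h)$ to $(0,0,-h)$, each with a bounded number of steps. We call the one with $y\ge0$ the right route and the other the left route. Their boxes $B(u_j,Kn)$ lie in $U=U(m)$. Put

$$
Q^\pm=B((0,0,\pm h),n),\qquad U'=U\cap\{y\ge-m\},\qquad O=U\cap\{y>0,\ |z|\le m\}.
$$

The boxes of the right route lie in $U'$, and those of the left route avoid $O$. Every vertex of $U'$ with $|z|\le m$ belongs to $O$. A path in $U$ can enter or leave $O$ only through its top face $z=m$ or its bottom face $z=-m$.

By (11), the event $E=\{Q^+\leftrightarrow Q^-\text{ in }U'\}$ has probability at least $c_1>0$.

Call an open cluster of the graph $O$ *crossing* if it meets both faces. By Lemma 1, the probability that one exists is at most $1-c$. By BK, we can fix $N_0$ so that more than $N_0$ exist with probability at most $c_1/2$.

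Condition on the configuration $\omega_O$ in $O$. Set $q=\mathbb P(E\mid\omega_O)$ if there are at most $N_0$ crossing clusters, and $q=0$ otherwise. Then $\mathbb Eq\ge c_1/2$.

Let $\mathcal C_i$ be the crossing clusters, and let $X_i$ and $Y_i$ be their intersections with the top and bottom faces. Let $\mathbb G$ be the graph $U$ with the following probabilities. A bond of $O$ has probability one if it is open and belongs to a noncrossing cluster, and zero otherwise. All other bonds are critical.

On $E$, follow an open path in $U'$ from $Q^+$ to $Q^-$. It must traverse $O$ from top to bottom. Its first vertex in a crossing cluster therefore lies in some $X_i$, and the part before that vertex is open in $\mathbb G$. Likewise, its last vertex in a crossing cluster lies in some $Y_j$. So, if $q>0$, there are $i,j$ such that each of the events

$$
X_i\leftrightarrow Q^+\text{ in }\mathbb G,\qquad Y_j\leftrightarrow Q^-\text{ in }\mathbb G,\qquad\mathcal C_i\leftrightarrow\mathcal C_j\text{ in }U'
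$$

has conditional probability at least $q/N_0^2$. Apply (11) in $\mathbb G$ along the left route, and then Harris's inequality to the bonds outside $O$. With conditional probability at least $c(q/N_0^2)^3$, we have both $X_i\leftrightarrow Y_j$ in $\mathbb G$ and $\mathcal C_i\leftrightarrow\mathcal C_j$ in $U'$.

On this event, go from a point of $X_i$ to a point of $Y_j$ in $\mathbb G$, and return in $U'$. The level bonds of $U$ with $y\ge1$ are exactly the level bonds of $O$. Each passage of the first path through $O$ stays in a noncrossing cluster, so it begins and ends on the same face and contributes zero to the linking number with $H$. The second path goes from $z=-m$ to $z=m$ within $U'$ and contributes one.

This closed open walk therefore contains a circuit linking $H$. Finally, $\mathbb Eq^3\ge(c_1/2)^3$. ∎

### C. Attraction between two lines

Rings remain likely even after we condition on an event of exponentially small probability.

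**Lemma 4.** *Let $U_1,\dots,U_J$ be translates along the $x$-axis of tori $U(m_j)$, with disjoint enlargements $U_j^+$. Let $\mathcal R_j$ be the family of circuits in $U_j$ that link $H$. If no member of a finite family $\mathcal F$ is contained in any $U_j^+$, then*

$$
f(\mathcal F\cup\mathcal R_1\cup\dots\cup\mathcal R_J)\ge f(\mathcal F)+cJ .
$$

*Proof.* By induction it suffices to treat $J=1$. Let $\mathcal D$ be the event that $U_1$ is not connected to the complement of $U_1^+$. It is decreasing and does not depend on the bonds of $U_1$. Lemma 1 gives $\mathbb P(\mathcal D)\ge c$.

On $\mathcal D$, no member of $\mathcal F$ that meets $U_1$ can be open. Hence the event "$\mathcal D$ occurs and no member of $\mathcal F$ is open" is also independent of the bonds of $U_1$. By Harris's inequality its probability is at least $cZ(\mathcal F)$. Lemma 3 now gives $Z(\mathcal F)-Z(\mathcal F\cup\mathcal R_1)\ge cZ(\mathcal F)$. ∎

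We can now prove

$$
c/R\le P-V(R)\le C/R. \tag{12}
$$

Let $H'=\{y\ge R+1\}$. The linking number with $I_R$ is the linking number with $H$ minus that with $H'$.

For the upper bound, let $R\ge2$ and $r=\lfloor R/2\rfloor$. Members of $\mathcal F^r(H)$ lie in $y\le r$, and members of $\mathcal F^r(H')$ lie in $y\ge R+1-r>r$. These two families are independent and their union is $\mathcal F^r(I_R)$. By (9),

$$
V(R)\ge\mu_r(I_R)=2\mu_r(H)\ge P-C/R .
$$

The case $R=1$ follows from $V\ge0$.

For the lower bound, take $m=R+1$ and $r\ge8m$. Place $J=\lfloor L/(5m)\rfloor$ translates of $U(m)$, with disjoint enlargements, in the slab $1\le x\le L$. The enlargements contain no level bond of $I_R$, so Lemma 4 applies to $\mathcal F=\mathcal F^r(I_R;L)$.

Both $\mathcal F$ and the $\mathcal R_j$ are contained in $\mathcal F^r(H;L)\cup\mathcal F^r(H';L)$. Subadditivity and (8) give

$$
f(\mathcal F)+cJ\le2\mu_r(H)L\le PL .
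$$

Dividing by $L$, then letting $L\to\infty$ and $r\to\infty$, proves (12).

## IV. Linking to rectangles at criticality

Cutting a loop with a plane costs a logarithm in (6). Cutting with an overlap costs only a constant, as the next lemma shows. Its coupling is the disagreement percolation of van den Berg and Maes [15]. The passage from a coupling to a ratio bound is in the spirit of Alexander [16].

**Lemma 5.** *Let $\mathcal F$ be a finite family of circuits of diameter at most $r$, contained in a tube $\mathbb Z\times S$, where $S$ is a square of side at most $500r$. For an integer $t$, let $\mathcal F^-$ consist of the members lying in $x\le t+5r$, and $\mathcal F^+$ of those lying in $x\ge t-5r$. Put $\mathcal F^0=\mathcal F^-\cap\mathcal F^+$. Then*

$$
|f(\mathcal F)+f(\mathcal F^0)-f(\mathcal F^-)-f(\mathcal F^+)|\le C .
$$

*Proof.* Take $t=0$ and work in a finite box containing all the circuits and $Q=[-r,r]\times S$. Relabel $\mathcal F^0,\mathcal F^-,\mathcal F^+,\mathcal F$ as $\mathcal F_{00},\mathcal F_{10},\mathcal F_{01},\mathcal F_{11}$, and put $Z_{ij}=Z(\mathcal F_{ij})$. Let $\mathbb P_{ij}$ be percolation conditioned on no member of $\mathcal F_{ij}$ being open. Let $\lambda_{ij}$ be its marginal on the bonds of $Q$.

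*Factorization.* Every member lies in $x\le r$ or in $x\ge-r$. The members of $\mathcal F_{ij}$ of the first kind depend only on $i$, and those of the second kind only on $j$. Given the configuration $\xi$ in $Q$, the two kinds use disjoint sets of remaining bonds. Thus

$$
\lambda_{ij}(\xi)=\mathbb P(\xi)\,\phi_i(\xi)\,\psi_j(\xi)/Z_{ij}
$$

for some nonnegative functions $\phi_i,\psi_j$. It follows that

$$
\sum_\xi\sqrt{\lambda_{10}(\xi)\lambda_{01}(\xi)}=\sqrt{\frac{Z_{11}Z_{00}}{Z_{10}Z_{01}}}\;\sum_\xi\sqrt{\lambda_{11}(\xi)\lambda_{00}(\xi)}. \tag{13}
$$

Both sums are at most one. It remains to bound them below. For this it suffices to couple any two of the measures $\mathbb P_{ij}$ so that they agree on $Q$ with probability at least $c$.

*Coupling.* The four families differ only in circuits that lie in $Y=\{|x|>4r\}$. Under each $\mathbb P_{ij}$, given the states of any set of bonds, another bond is open with probability at most $p_c$, because the conditioning event is decreasing.

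Sample the two configurations one bond at a time from their conditional probabilities, using the same uniform variable $\zeta_e$ for each bond $e$. Both are then dominated by the critical configuration $\omega^*_e=\mathbf 1\{\zeta_e\le p_c\}$. At each stage choose an unsampled bond that touches $Y$, or touches a vertex already known to be connected to $Y$ in $\omega^*$.

When no such bond remains, we have found the set $\mathcal K$ of vertices connected to $Y$ in $\omega^*$. All bonds leaving $\mathcal K$ are closed in both configurations. The only remaining constraints come from circuits disjoint from $\mathcal K$, and these are the same for both measures. We may therefore complete the two configurations identically.

They agree on $Q$ whenever $\mathcal K\cap Q=\emptyset$. The set $Q$ has diameter at most $Cr$ and is at distance more than $3r$ from $Y$. By Lemma 1, this event has probability at least $c$. ∎

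*Proof of Theorem 1.* Write $F(R,T)=-\log W(R,T)$. We first show that

$$
F(R,T')-F(R,T)=V(R)(T'-T)+O(1)\qquad(R\le2T,\ \ T\le T'\le2T), \tag{14}
$$

with an absolute error bound. There are only finitely many cases with $T<100$, so assume $T\ge100$. Put $r=\lfloor T/100\rfloor$, $w=10r+1$ and $g(L)=f(\mathcal F^r(I_R;L))$. All the families used below lie in a tube of side at most $R+2r+1\le500r$.

Apply Lemma 5 to the strip. It shows that $\tilde g(L)=g(L+w)-g(w)$ satisfies

$$
|\tilde g(L_1+L_2)-\tilde g(L_1)-\tilde g(L_2)|\le C\qquad(L_1,L_2\ge0).
$$

Repeated doubling then gives $|\tilde g(L)-\mu_r(I_R)L|\le C$.

Next take $\Sigma=[1,L]\times[1,R]$ with $L\ge w$. Let $e$ be the value of $f$ on the members of $\mathcal F^r(\Sigma)$ that lie in $x\le w$. It does not depend on $L$, and by reflection it is also the value for the members in $x\ge L-w+1$. Apply Lemma 5 first with overlap $[1,w]$, and then, to the members in $x\ge1$, with overlap $[L-w+1,L]$. This gives

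$$
f(\mathcal F^r(\Sigma))=g(L)+2e-2g(w)+O(1).
$$

Subtract this identity for $L=T$ from the one for $L=T'$. By (5), the restriction on the diameter changes each term by $O(1)$. By (9), replacing $\mu_r(I_R)$ with $V(R)$ also costs $O(1)$. This proves (14).

Summing (14) over successive doublings gives, for $T\ge R$,

$$
F(R,T)=F(R,R)+V(R)(T-R)+O(\log(2T/R)).
$$

In particular $F(R,T)/T\to V(R)$, so (12) is the asserted bound on the potential. By the definition of $G$, the last display can be written as

$$
\log\frac{W(R,T)}{G(R)e^{-P(R+T)}}=(P-V(R))(T-R)+O(\log(2T/R)).
$$

By (12), the right side lies between $cT/R-C$ and $CT/R+C$.

Finally, let $R\le R'\le2R$. Use (14) once in each direction, together with $F(R,R')=F(R',R)$ and (12):

$$
F(R',R')-F(R,R)=(V(R)+V(R'))(R'-R)+O(1)=2P(R'-R)+O(1).
$$

Thus $G(R')/G(R)$ is bounded above and below. Iterating gives $|\log G(R)|\le C\log2R$. ∎

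## V. Linking to loops with sharp corners

Near a sharp corner the two sides attract each other at every scale. We show that each scale contributes an amount of order $k$ to $\log W$.

*Proof of Theorem 2.* Let $n\ge k\ge10$, $L=kn$ and $F=-\log W(\Diamond_{k,n})$. Put $\mathcal H=\mathcal F^L(H_k;L)$, and let $\mathcal H'$ be its image under $y\mapsto-y$. By (8) and (9),

$$
\tfrac14P_kn-C\log L\le f(\mathcal H)=f(\mathcal H')\le\tfrac14P_kn. \tag{15}
$$

For $1\le x\le L$, the rhombus is the complement of the union of $H_k$ and its mirror image.

*Lower bound on $W$.* Let $\mathcal F$ consist of the members of $\mathcal F^L(\Diamond_{k,n})$ that lie in the slab $1\le x\le L$. Then $\mathcal F\subset\mathcal H\cup\mathcal H'$.

A linking circuit that lies neither in this slab nor in the slab $L+1\le x\le2L$ meets one of the planes $x=1$, $x=L$, $x=2L$. Hence (5), (6) and reflection symmetry give

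$$
F\le2f(\mathcal F)+C\log L .
$$

For each $m=2,4,8,\dots$ with $m\le n$, place $\lfloor k/10\rfloor$ translates of $U(m)$, with disjoint enlargements, in the region $km/2\le x<km$. The total number of tori is $J=\lfloor k/10\rfloor\lfloor\log_2n\rfloor$.

Every level bond in such an enlargement satisfies $k|y|\ge km>x$. It therefore lies outside the rhombus, and it belongs to $H_k$ exactly when it belongs to $H$. So Lemma 4 applies to $\mathcal F$. Each $\mathcal R_j$ is contained in $\mathcal H$, because its circuits have diameter at most $8m\le L$. Using (15),

$$
f(\mathcal F)+cJ\le f(\mathcal H\cup\mathcal H')\le\tfrac12P_kn .
$$

Since $\log L\le2\log n$, we obtain $F\le P_kn-ck\log n+C\log n$. The constants do not depend on $k$, so the last term is absorbed when $k$ is large.

*Upper bound on $W$.* Let $\mathcal H_0$ consist of the members of $\mathcal H$ that lie in $y\ge1$. They all link the rhombus. The four images of $\mathcal H_0$ under the reflections $y\mapsto-y$ and $x\mapsto2L+1-x$ share no bonds. Thus $F\ge4f(\mathcal H_0)$.

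Every other member of $\mathcal H$ meets the set $\{y=0,\ 1\le x\le L\}$ at a point with $\rho\le L$, where $\rho$ now refers to $H_k$. On this set, $\rho<2s$ forces $|z|<2s$ and $x\le Cks$. Lemma 1, with $\mathcal N_s\le Ck$, gives

$$
f(\mathcal H)\le f(\mathcal H_0)+Ck\log L .
$$

Together with (15), this yields $F\ge P_kn-Ck\log n$. ∎

## VI. Conclusions

At $p_c$, the rectangular Wilson loop keeps the structure of Eq. (1) with $\sigma=0$. The Dedekind factor is replaced by a factor $e^{\Theta(T/R)}$, and $R^{1/4}$ by a function $G(R)$ that changes by a bounded factor when $R$ doubles. A pure exponential of the perimeter fails both for long rectangles and for loops of fixed shape with sharp corners.

Theorem 1 also gives a controlled way to extract the perimeter coefficient:

$$
P=\frac1{2R}\log\frac{W(R,R)}{W(2R,2R)}+O(1/R).
$$

The algorithm of Sec. II evaluates this expression in polynomial time. Our bound on the degree of that polynomial is not explicit.

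We have not decided whether $G(R)$ is unbounded, that is, whether right-angled corners also produce a logarithm. Theorem 1 is compatible with either reading of the small deviations seen in [1]. It also remains open whether $R(P-V(R))$ and $\log G(R)/\log R$ converge.
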